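\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Categories of invariant tensors which are\\ not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every simple Lie algebra has infinitely many irreducible
representations whose integral invariant tensors cannot be generated by
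finitely many vertices. We also show that Kuperberg's presentation problem
has no solution for $G_2$ over $\bZ$, or for $\mathfrak{so}(2n+1)$ in
characteristic two. A connected reductive group has finitely generated
invariant tensors for all representations if and only if it is linearly
reductive.

\medskip\noindent
\emph{Key words:} invariant tensors, spiders, Weyl modules, power operations
\end{abstract}

\section{Introduction}

The subject of this paper is whether a category of invariant tensors can be
described by diagrams with finitely many types of vertex. Kuperberg
\cite{Ku} gave such descriptions for the simple Lie algebras of rank two and
asked for them in general. Westbury \cite{We} constructed a finitely
presented integral form for the spin representation of $\mathfrak{so}(7)$.
For generic $q$ the problem is now solved in types $A$, $C$ and $B$
\cite{CKM,BERT,BER}, and in type $A$ the presentation remains valid over the
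integers \cite{El}.

These integral results concern tilting modules. When a generating module is
not tilting, the specialised diagram category is no longer a category of
tilting modules; see \cite{SS} for the case of $G_2$. One might still hope to
reach all invariant tensors by adding a few vertices. We show that in general
no finite number will do.

Let $G$ be an affine group scheme over a commutative ring $\Lambda$ and let
$\cV$ be a finite set of $G$-modules which are free of finite rank. Let
$\cT(\cV)$ be the category whose objects are the tensor products of members
of $\cV$ and whose morphisms are all intertwiners. It is \emph{finitely
generated} if every morphism is obtained from a fixed finite set by tensor
products, composites and linear combinations. The finite set may include the
symmetry and, when $\cV$ contains duals, the contractions.

Let $G$ be a simply connected simple Chevalley group with Coxeter number $h$
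and highest short root $\alpha_0$. The Weyl module $\Delta(\lambda)$ is the
lattice generated by a highest weight vector; it is Lusztig's integral form
at $q=1$.

\begin{thm}\label{weyl}
Let $p>h$ be a prime which is not invertible in $\Lambda$, and let
$V=\Delta((p-h+1)\alpha_0)\otimes\Lambda$. Then neither $\cT(V)$ nor
$\cT(V,V^*)$ is finitely generated.
\end{thm}

\begin{thm}\label{spider}
The category $\cT(\cV)$ is not finitely generated in the following cases.
\begin{enumerate}
\item $G=G_2$, the integer $2$ is not invertible in $\Lambda$, and $\cV$
contains the Weyl module of rank seven.
\item $G=\mathrm{Spin}(2n+1)$, $\Lambda$ is a field of characteristic two,
and $\cV$ contains the Weyl module of dimension $2n+1$.
\end{enumerate}
\end{thm}

In these cases the difficulty cannot be removed by adding finitely many types
of edge either. In particular there is no finite presentation over
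$\bZ[q,q^{-1}]$ of the fundamental Weyl modules of $G_2$, or of
$\mathfrak{so}(7)$, which gives all intertwiners after every specialisation.

\begin{thm}\label{reductive}
Let $G$ be a connected reductive group over an algebraically closed field
$k$. Then $\cT(V,V^*)$ is finitely generated for every $V$ if and only if
$k$ has characteristic zero or $G$ is a torus.
\end{thm}

Thus the theorem of Hilbert, Nagata and Haboush on rings of invariants has no
analogue for invariant tensors. Finite generation also fails for quantum
groups at roots of unity in characteristic zero. We do not decide whether the
fundamental Weyl modules give a finitely generated category in types $C_n$
($n\ge3$), $D$, $E$ and $F$, or in type $B$ over $\bZ$. Nor do we decide this
for the unspecialised categories over $\bZ[q,q^{-1}]$.

The closest earlier result is due to Domokos and Frenkel \cite{DF}, who found
orthogonal invariants in characteristic two of arbitrarily high degree which
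are not polynomials in invariants of lower degree. That is a weaker property,
since contractions are not allowed. For invariant tensors with contractions
in characteristic zero see \cite{DM}. Our construction in \S\ref{power} is
modelled on Steinberger's theorem that Dyer--Lashof operations generate the
dual Steenrod algebra from one class \cite{BMMS}. Derived quotients of
Temperley--Lieb algebras, similar to the quotient used there, are studied in
\cite{BBRS}. The argument in \S\ref{tate} was suggested by the work of Benson
and Carlson on products in negative cohomology \cite{BC}.

In \S\ref{entries} we describe an obstruction to finite generation. In
\S\ref{orth} we evaluate it on explicit tensors for the odd orthogonal
groups. In \S\ref{power} we construct integral invariant tensors by power
operations, and in \S\ref{mod} we apply this to Weyl modules. In
\S\ref{tate} we prove Theorem \ref{reductive}.

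\section{Matrix entries}\label{entries}

Let $\Lambda\to k$ be a homomorphism to a field and let $R$ be a
$\bZ$-graded, graded commutative $k$-algebra. Suppose that $\Phi$ is a
$\Lambda$-linear monoidal functor from $\cT(\cV)$ to graded free $R$-modules
of finite rank. Choose a homogeneous basis of $\Phi(V)$ for each $V\in\cV$,
and use tensor product bases for the other objects. Then each morphism has a
matrix, and we refer to its entries as the \emph{entries} of the morphism.

\begin{lem}\label{fg}
If $\cT(\cV)$ is finitely generated then the entries of all morphisms lie in
one finitely generated subalgebra of $R$.
\end{lem}
\begin{proof}
The entries of a composite or of a tensor product are polynomials in the
entries of the factors.
\end{proof}

Let $U$ be the additive group, with coordinate $t$, and let $p$ be a prime.
For $i\ge0$ let $\lambda_i\in H^1(U,\bF_p)$ be the class of $t^{p^i}$ in
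rational cohomology. Since $U$ is defined over $\bZ_p$ there is a Bockstein
$\beta$, which is a derivation with $\beta^2=0$ and $\beta\lambda_0=0$. Put
$x_i=\beta\lambda_i$ for $i\ge1$. Then \cite[I.4]{Ja}
\[
H^*(U,\bF_p)=
\begin{cases}
\bigwedge(\lambda_0,\lambda_1,\dots)\otimes\bF_p[x_1,x_2,\dots]&p\text{ odd},\\
\bF_2[\lambda_0,\lambda_1,\dots],\quad x_i=\lambda_{i-1}^2&p=2.
\end{cases}
\]

Let $k$ have characteristic $p$. For a finite dimensional $U$-module $M$ over
$k$ put
\[ K=H^*(U,k)[x_1^{-1}],\qquad \Phi(M)=H^*(U,M)[x_1^{-1}]. \]
If $p=2$, define $K'$ and $\Phi'(M)$ by inverting all non-zero homogeneous
elements of $H^*(U,k)$. Every graded $K'$-module is free.

\begin{defn}
The \emph{level} of an element of $K$ or $K'$ is the least $m\ge1$ such that
it can be written using only the $\lambda_i$ and $x_i$ with $i\le m$.
\end{defn}

\begin{cor}\label{level}
Suppose given a homomorphism $U\to G$ over $k$, and suppose that $\cT(\cV)$
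is finitely generated.
\begin{enumerate}
\item If $\Phi(V\otimes k)$ is free of finite rank for all $V\in\cV$, then
the entries of morphisms under $\Phi$ have bounded level.
\item If $p=2$, then the entries of morphisms under $\Phi'$ have bounded
level.
\end{enumerate}
\end{cor}
\begin{proof}
Every finite dimensional $U$-module $N$ is an iterated extension of trivial
modules. If $\Phi(M)$ is free, the five lemma therefore shows that the cup
product $\Phi(M)\otimes_K\Phi(N)\to\Phi(M\otimes N)$ is an isomorphism. The
same holds for $\Phi'$ with no condition on $M$, and $\Phi'(M)$ has rank at
most $\dim M$. So Lemma \ref{fg} applies. The elements of a finitely
generated subalgebra have bounded level.
\end{proof}

\section{Orthogonal groups}\label{orth}

In this section we prove the second part of Theorem \ref{spider}. Let $k$
have characteristic two. The Weyl module $V$ is the space with coordinates
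$X_0,X_1,Y_1,\dots,X_n,Y_n$ and quadratic form
\[ F=X_0^2+X_1Y_1+\dots+X_nY_n. \]
Fix $r\ge1$ and put $m=2^r-1$. For a form $f$ of degree $m(2n-1)$ define
\[
\zeta_r(f)=\text{the coefficient of }(X_0X_1Y_1\cdots X_nY_n)^m
\text{ in }fF^m.
\]
This is the trace of Frobenius on the quadric. Taking the coefficient is the
projection onto the top degree of the polynomial ring modulo the $2^r$-th
powers of the variables. That top degree is a one dimensional module for
$GL(V)$, so $\zeta_r$ is $G$-invariant. Composing with the multiplication of
linear forms, we regard $\zeta_r$ as an invariant tensor in
$V^{\otimes m(2n-1)}$.

Let $L$ be the $U$-module with basis $a,b$, where $t$ fixes $a$ and sends $b$
to $b+ta$. Let $W\subset L\otimes L$ be the symmetric tensors, with
coordinates given by
\[ X_1\,a\otimes a+X_0(a\otimes b+b\otimes a)+Y_1\,b\otimes b. \]
Take $U\to G$ to be a short root subgroup. Then $V=W\oplus k^{2n-2}$, where
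the second summand is trivial.

The connecting map for $0\to k\to L\to k\to0$ is multiplication by
$\lambda_0$, so $\Phi'(L)=0$. The vector $e=a\otimes a$ is invariant and
$W/ke\cong L$. Hence $\Phi'(V)$ has a basis consisting of $e$ and the
coordinate vectors of $k^{2n-2}$.

\begin{prop}
One of the entries of $\zeta_r$ is $\lambda_r/\lambda_0$.
\end{prop}
\begin{proof}
Contract $\zeta_r$ with $m$ copies of each of $X_2,Y_2,\dots,X_n,Y_n$ and
project the remaining $m$ factors to $W$. The result $z\in W^{\otimes m}$ is
the functional
\[ f\mapsto\text{the coefficient of }(X_0X_1Y_1)^m\text{ in }
f\,(X_0^2+X_1Y_1)^m. \]
It is enough to show that $\lambda_0z=\lambda_re^{\otimes m}$ in
$H^1(U,W^{\otimes m})$.

Let $s_j\in W^{\otimes m}\subset L^{\otimes 2m}$ be the sum of all words in
$a$ and $b$ with exactly $j$ letters $a$. As a functional, $s_m$ takes $f$ to
the coefficient of $u^mv^m$ after the substitution $X_1=u^2$, $X_0=uv$,
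$Y_1=v^2$. Both $z$ and $s_m$ vanish on multiples of $X_0^2+X_1Y_1$ and on
monomials in which $X_1$ and $Y_1$ have different exponents. Both take the
value $1$ on $X_0^m$. Hence $z=s_m$.

The action of $t$ sends $s_j$ to $\sum_i\binom{j+i}{i}t^is_{j+i}$. For
$0\le i\le2^r$ the number $\binom{2^r-2+i}{i}$ is odd exactly when $i$ is
$0$, $1$ or $2^r$. Therefore
\[ t\cdot s_{m-1}-s_{m-1}=t\,s_m+t^{2^r}s_{2m}. \]
The left hand side is a coboundary and $s_{2m}=e^{\otimes m}$, which gives
the required relation.
\end{proof}

These entries have unbounded level, so Corollary \ref{level} gives the second
part of Theorem \ref{spider}.

\section{Power operations}\label{power}

In this section $G$ is a Chevalley group over $\bZ_p$, a lattice is a
$G$-module which is free of finite rank, and $k=\bF_p$.

\begin{defn}\label{adm}
An exact sequence of lattices
\[ 0\to V\to T\xrightarrow{\ \varepsilon\ }\bZ_p\to0 \]
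is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[A-1] The map $\varepsilon\otimes1\colon T\otimes T\to T$ has an
equivariant section.
\item[A-2] There is an invariant $\eta\in T$ with $\varepsilon(\eta)=p$.
\item[A-3] There is a homomorphism $SL_2\to G$ over $\bZ_p$ such that $T/p$
is free over $\bF_p[E]/(E^p)$, where $E$ is the root vector of $SL_2$.
\end{enumerate}
We take $U$ to be the root subgroup of this $SL_2$.
\end{defn}

\begin{prop}\label{main}
Given an admissible sequence, $\Phi(V/p)$ and $\Phi(V^*/p)$ are free of rank
one. There are invariant tensors $z_r\in V^{\otimes(2p^r-2)}$, for $r\ge1$,
whose entries have unbounded level.
\end{prop}

The proof occupies the rest of this section. We first identify the entries
of invariant tensors with the image of the homotopy groups of an
$E_\infty$-algebra, and then apply power operations.

\begin{lem}\label{kill}
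For every lattice $M$ we have $\Phi((T\otimes M)/p)=0$.
\end{lem}
\begin{proof}
Put $N=(T\otimes M)/p$. Condition A-3 says that $T/p$ is projective over the
Frobenius kernel $U_1$, and so the same is true of $N$. Hence
$H^n(U,N)=H^n(U/U_1,N^{U_1})$. Grade this by the torus of $SL_2$, normalised
so that $\lambda_i$ and $x_i$ have weight $p^i$. The algebra
$H^*(U/U_1,\bF_p)$ is generated by the $\lambda_i$ with $i\ge1$ and the $x_i$
with $i\ge2$, so its weights in degree $n$ are at least $pn$. The weights of
$H^n(U,N)$ are therefore at least $pn-c$, for a constant $c$. Multiplication
by $x_1$ raises the degree by $2$ and the weight by only $p$. So every class
is killed by a power of $x_1$.
\end{proof}

The lattice $T^*$ is a summand of $T^*\otimes T\otimes T^*$, so it too is
killed by $\Phi$. The admissible sequence and its dual now give the first
assertion of Proposition \ref{main}. As a basis of $\Phi(V/p)$ we take the
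class of the sequence in $H^1(U,V/p)$.

\subsection{A quotient category}

Let $\mathcal L$ be the additive category of lattices and $K^b(\mathcal L)$
its homotopy category of bounded complexes, with unit $\one=\bZ_p$. Let $\cN$
consist of the summands of the lattices $T\otimes M$. It is closed under
duals and under tensor product with any lattice. Let $\cQ$ be the Verdier
quotient $K^b(\mathcal L)/K^b(\cN)$.

Let $\Omega$ be the complex $T\to\one$ in degrees $0$ and $1$. The inclusion
$\one[-1]\to\Omega$ becomes an isomorphism in $\cQ$. Also
\[ \Hom_{K^b(\mathcal L)}(\one,\Omega^{\otimes n})=(V^{\otimes n})^G. \]
The next lemma is an instance of silting reduction \cite{IY}.

\begin{lem}\label{onto}
For $n\ge0$ the resulting map
$(V^{\otimes n})^G\to\Hom_{\cQ}(\one,\one[-n])$ is surjective.
\end{lem}
\begin{proof}
Put $Y=\Omega^{\otimes n}$. By A-1, for $N\in\cN$ the complex
$N\otimes\Omega$ is homotopy equivalent to $N\otimes V\in\cN$, placed in
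degree zero. By induction $N^*\otimes Y$ is homotopy equivalent to a lattice
in degree zero. Hence
\begin{equation}\label{van}
\Hom_{K^b(\mathcal L)}(N,Y[j])=0\qquad(N\in\cN,\ j>0).
\end{equation}

A morphism $\one\to Y$ in $\cQ$ is represented by a map $X\to Y$, where
$X\to\one\to C$ is a triangle with $C\in K^b(\cN)$. The map $\one\to C$
factors through the subcomplex of terms of degree at least zero, so we may
replace $C$ by this subcomplex. Then $C[-1]$ is built from objects $N[-j]$
with $j>0$. By \eqref{van} the composite $C[-1]\to X\to Y$ is zero, and so
$X\to Y$ factors through $\one$.
\end{proof}

The category $K^b(\mathcal L)$ is the homotopy category of a $\bZ_p$-linear
symmetric monoidal stable $\infty$-category. Since $K^b(\cN)$ is a tensor
ideal, the same is true of $\cQ$, and symmetric monoidal exact functors which
kill $\cN$ factor through $\cQ$ \cite[Theorem I.3.6]{NS}. The endomorphisms
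of the unit of $\cQ$ thus form an $E_\infty$-algebra $A$ over $\bZ_p$, with
$\pi_nA=\Hom_{\cQ}(\one,\one[-n])$.

The class $x_1$ is the reduction of an integral class killed by $p$. Let
$\cK$ be obtained by inverting this class in the $E_\infty$-algebra of
rational cochains $C^*(U,\bZ_p)$. Write $A/p$ and $\cK/p$ for the derived
tensor products with $\bF_p$. Then $\pi_n(\cK/p)=K^{-n}$.

The functor
\[ M\mapsto C^*(U,M)\otimes_{C^*(U,\bZ_p)}\cK \]
is symmetric monoidal, because the restriction of a lattice to $U$ is an
iterated extension of trivial lattices. If $M\in\cN$ then its image vanishes
modulo $p$, by Lemma \ref{kill}. So $p$ acts invertibly on that image, and
also as zero on its homotopy groups. Thus the functor kills $\cN$, and we
obtain a map of $E_\infty$-algebras
\[ A\to\cK. \]
By Lemma \ref{onto}, for $n\ge0$ every element in the image of
\begin{equation}\label{image}
\pi_nA\to\pi_n(A/p)\to K^{-n}
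\end{equation}
is the entry of an invariant tensor in $V^{\otimes n}$.

\subsection{The operations}

We recall the facts we need from \cite{Ma,BMMS}. The homotopy groups of an
$E_\infty$-algebra over $\bF_p$ carry natural additive operations $Q^s$,
which satisfy the Cartan formula $Q^s(yz)=\sum Q^i(y)Q^{s-i}(z)$. Let $y$
have homological degree $n$.
\begin{itemize}
\item For $p$ odd, $Q^s$ raises degree by $2s(p-1)$. We have $Q^sy=0$ if
$2s<n$ and $Q^sy=y^p$ if $2s=n$.
\item For $p=2$, $Q^s$ raises degree by $s$. We have $Q^sy=0$ if $s<n$ and
$Q^ny=y^2$.
\end{itemize}
On the cochains of a group scheme, $Q^0$ is the Steenrod operation $P^0$,
which takes the class of an additive function $f$ to the class of $f^p$
\cite[\S11]{Ma}. So $Q^0\lambda_i=\lambda_{i+1}$. Other conventions differ by
non-zero scalars, which do not affect the argument.

For $y$ of odd degree $n$ put $Qy=Q^{(n+1)/2}y$ if $p$ is odd and
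$Qy=Q^{n+1}y$ if $p=2$. This has degree $p(n+1)-1$, which is again odd.

By A-2, multiplication by $p$ on $\one$ factors through $T$, so $p=0$ in
$\pi_0A$. Hence there is a class $w\in\pi_1(A/p)$ with $\beta w=1$. Let
$\omega\in K^{-1}$ be its image.

\begin{lem}\label{formula}
There are finitely many $f_i\in K$, not all zero, such that for all $r\ge1$
\[ \beta Q\cdots Q\,\omega=\sum_i x_{i+r}f_i^{p^r}, \]
where $Q$ is applied $r$ times. If $p$ is odd then the $f_i$ lie in
$\bF_p[x_1^{\pm1},x_2,\dots]$.
\end{lem}
\begin{proof}
Let $p$ be odd. Write $\omega=\sum\lambda_if_i+\omega'$, where the $f_i$
involve only the $x_j$ and each monomial of $\omega'$ contains at least three
of the $\lambda_j$. The element $\beta\omega'$ lies in the ideal generated by
the $\lambda_j$ and $\beta\omega=1$, so some $f_i$ is non-zero.

Consider a monomial $\lambda_{i_1}\cdots\lambda_{i_d}f$ of odd homological
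degree $n$, so that $f$ has degree $n+d$. We have $Q^s\lambda_i=0$ for $s<0$
and $Q^sf=0$ for $2s<n+d$. By the Cartan formula, $Q$ kills this monomial if
$d\ge3$, and $Q(\lambda_if)=\lambda_{i+1}f^p$.

Let $p=2$. Define $Qy=Q^{n+1}y$ in every degree $n$. The Cartan formula gives
$Q(yz)=y^2Qz+z^2Qy$. Hence $Q$ kills squares, and
$Qy=\sum\lambda_{i+1}(\partial y/\partial\lambda_i)^2$ for homogeneous
$y\in K$. Put $f_i=\partial\omega/\partial\lambda_i$. Since $\omega$ has odd
degree, Euler's identity gives $\omega=\sum\lambda_if_i$. As
$\beta\omega=1$, some $f_i$ is non-zero.

In both cases applying $Q$ to $\omega$ a total of $r$ times gives
$\sum\lambda_{i+r}f_i^{p^r}$. Now apply $\beta$, which kills $p$-th powers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The class $\beta Q\cdots Qw$, with $r$ factors $Q$, has degree $2p^r-2$.
Being a Bockstein, it is the reduction of an element of $\pi_*A$. By
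\eqref{image} and Lemma \ref{formula} there is an invariant tensor
$z_r\in V^{\otimes(2p^r-2)}$ with entry $\sum x_{i+r}f_i^{p^r}$. Once $r-1$
exceeds the level of every $f_i$, this entry has level at least $r-1$.
\end{proof}

\begin{cor}\label{notfg}
Let $V$ be a representation of $G$ on a free $\bZ$-module such that
$V\otimes\bZ_p$ is the kernel of an admissible sequence. Suppose that $p$ is
not invertible in $\Lambda$. Then, over $\Lambda$, neither $\cT(V)$ nor
$\cT(V,V^*)$ is finitely generated. If $p=2$ then $\cT(\cV)$ is not finitely
generated for any finite set $\cV$ containing $V$.
\end{cor}
\begin{proof}
Invariants commute with the flat base change $\bZ\to\bZ_p$, so $z_r$ is
congruent modulo $p$ to an invariant tensor over $\bZ$. Choose a homomorphism
from $\Lambda$ to a field of characteristic $p$ and apply Corollary
\ref{level}.
\end{proof}

\section{Weyl modules}\label{mod}

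\subsection{Algebras}

Let $T$ be a unital algebra over $\bZ_p$, not necessarily associative, on
which $G$ acts by automorphisms. Let $\varepsilon$ be an invariant functional
such that the form $\varepsilon(xy)$ is symmetric and unimodular. Then
$\varepsilon$ is the transpose of the unit, so the transpose of the
multiplication is a section of $\varepsilon\otimes1$. Thus A-1 holds.
Condition A-2 holds if $\varepsilon(1)$ is $p$ times a unit.

\begin{proof}[Proof of the first part of Theorem \ref{spider}]
Take $p=2$, let $T$ be the split octonions and let $\varepsilon$ be the
trace. Its kernel is the Weyl module of rank seven, and $\varepsilon(1)=2$. A
short root $SL_2$ acts on $T=M_2\oplus M_2$ by conjugation on the first
summand and by multiplication on the second. So $T$ is a sum of modules with
the two dimensional module as a tensor factor, and A-3 holds. Now apply
Corollary \ref{notfg}.
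\end{proof}

The same method gives other familiar examples.

\begin{prop}
If $p$ is not invertible in $\Lambda$, then $\cT(V)$ and $\cT(V,V^*)$ are not
finitely generated in the following cases.
\begin{enumerate}
\item $G=SL_n$, $V=\mathfrak{sl}_n$, and $p$ divides $n$ exactly once.
\item $G=F_4$, $V$ is the Weyl module of rank $26$, and $p=3$.
\end{enumerate}
\end{prop}
\begin{proof}
The module $S^{p-1}$ for $SL_2$ is free over $\bF_p[E]/(E^p)$ modulo $p$. In
the first case take $T=M_n$ and map $SL_2$ to $SL_n$ by $n/p$ copies of
$S^{p-1}$. In the second case take $T$ to be the split Albert algebra. There
is an $SL_3$ in $F_4$ which acts on $T=M_3\oplus M_3\oplus M_3$ by
conjugation, left multiplication and right multiplication. Map $SL_2$ to it
by $S^2$. In both cases $\varepsilon$ is the trace.
\end{proof}

\subsection{The second alcove}

\begin{proof}[Proof of Theorem \ref{weyl}]
We use translation functors and tilting modules as in
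\cite[II.7 and II.E]{Ja}. Let $s_0$ be the reflection in the upper wall of
the lowest $p$-alcove, so that $\lambda=(p-h+1)\alpha_0=s_0\cdot0$. Let
$\Theta_s$ be the wall crossing functor of a simple affine reflection $s$.
Over $\bF_p$ the module $\overline T=\Theta_{s_0}\Delta(0)$ is the
indecomposable tilting module $T(\lambda)$, with Weyl factors
$\Delta(\lambda)$ and $\Delta(0)$. It lifts to a tilting lattice $T$ over
$\bZ_p$, and there is an exact sequence
\[ 0\to\Delta(\lambda)\to T\xrightarrow{\ \varepsilon\ }\bZ_p\to0. \]
By Corollary \ref{notfg} it is enough to check that this is admissible.

For A-1 we show that $\Ext^1_G(T\otimes T^*,\Delta(\lambda))=0$. By
Nakayama's lemma it suffices to do this over $\bF_p$. The modules $T(\mu)$
with $\mu$ outside the lowest open alcove span a tensor ideal of tilting
modules \cite{GM}. So each indecomposable summand of
$\overline T\otimes\overline T^*$ is either not linked to $0$, and
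contributes nothing, or is $T(w\cdot0)$ with $w\ne1$. In the second case it
is a summand of $\Theta_sX$ for some $s$ and some tilting module $X$. We have
\[ \Ext^1(\Theta_sX,\Delta(\lambda))=\Ext^1(X,\Theta_s\Delta(\lambda)). \]
If $s=s_0$ then $\Theta_s\Delta(\lambda)\cong\overline T$. If $s\ne s_0$ then
$\Theta_s\Delta(0)=0$, so $\Theta_s\Delta(\lambda)\cong\Theta_s\overline T$.
In both cases $\Theta_s\Delta(\lambda)$ is tilting, and the group vanishes.

For A-2, normalise the invariant form so that long roots have square length
two. As $p>h$, this form is unimodular on the Lie algebra over $\bZ_p$, so
the Casimir operator $C$ acts on $T$. It acts as zero on the trivial module,
and on $\Delta(\lambda)$ as
\[ c=(\lambda,\lambda+2\rho)=p\,(p-h+1)\,(\alpha_0,\alpha_0), \]
which is $p$ times a unit. Hence $c-C$ factors through $\varepsilon$ and
gives an invariant of $T$ on which $\varepsilon$ takes the value $c$.

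For A-3 take the principal $SL_2$, which is defined over $\bZ_p$ since $p>h$
\cite{Se}. Then $E$ is a regular nilpotent element. The module $\overline T$
is a summand of a tensor product $\Delta(\mu)\otimes M$, with $\mu$ on the
wall of $s_0$. By \cite{NPV} the support variety of a Weyl module with
$p$-singular highest weight is a proper closed $G$-stable subset of the
nilpotent cone. It does not contain $E$, which means that $\Delta(\mu)$ is
free over $\bF_p[E]/(E^p)$. Hence so is $\overline T$.
\end{proof}

For example, the theorem applies to the representations of dimension $27$ of
$\mathfrak{so}(7)$ and of $G_2$ with $p=7$, and to the representation of
dimension $27000$ of $E_8$ with $p=31$.

\section{Tate cohomology}\label{tate}

In this section we prove Theorem \ref{reductive}. Let $H$ be a finite
dimensional Hopf algebra over $k$ which is a symmetric algebra. Its Tate
cohomology $R=\widehat H^*(H,k)$ is graded commutative, with finite
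dimensional components, and it agrees with ordinary cohomology in positive
degrees. If $H$ is not semisimple then $R^0=k$. By Tate duality the product
$R^n\times R^{-1-n}\to R^{-1}\cong k$ is then a perfect pairing.

\begin{lem}\label{neg}
If the dimensions of the spaces $H^n(H,k)$ are unbounded then $R$ is not
finitely generated.
\end{lem}
\begin{proof}
A homogeneous unit of non-zero degree would make the dimensions periodic. So
there is none, and $\mathfrak m=\bigoplus_{n\ne0}R^n$ is the unique maximal
graded ideal. Suppose that $R$ is finitely generated. Then graded ideals
satisfy the ascending chain condition. The orthogonal complement is an order
reversing involution on graded ideals, so they also satisfy the descending
chain condition. Hence $\mathfrak m^N=\mathfrak m^{N+1}$ for some $N$, and
$\mathfrak m^N=0$ by Nakayama's lemma. Then $R$ is finite dimensional, which
is a contradiction.
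\end{proof}

\begin{prop}\label{frob}
A non-trivial connected semisimple group $G$ in characteristic $p$ has a
module $V$ such that $\cT(V,V^*)$ is not finitely generated.
\end{prop}
\begin{proof}
Let $H$ be the distribution algebra of the second Frobenius kernel of $G$. It
is cocommutative and unimodular, and so symmetric. By \cite{FS} its
cohomology is finitely generated, and the cohomology of the second Frobenius
kernel of a root subgroup is a finite module over it. The latter has Krull
dimension two, so Lemma \ref{neg} applies.

Let $\mathrm{St}_r$ be the $r$-th Steinberg module of the simply connected
cover of $G$, and let $\Omega$ be the kernel of the trace
$\End(\mathrm{St}_2)\to k$. This is a $G$-module. Since $\mathrm{St}_2$ is
projective over $H$, we have $\Omega\cong k[-1]$ in the stable category of
$H$.

Let $N$ be the sum of the tilting modules $T(\mu)$, for $\mu$ in a finite set
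of generators of the monoid of dominant weights. Every finite dimensional
$G$-module $M$ is a quotient of $M\otimes\End(\mathrm{St}_r)$, which is
tilting for large $r$. So $M$ is a quotient of a sum of tensor powers of $N$.

Put $V=\Omega\oplus N^{(2)}$, where $N^{(2)}$ is the second Frobenius twist.
As $H$ acts trivially on $N^{(2)}$, the modules $V$ and $V^*$ are stably
isomorphic to sums of shifts of $k$. Thus $\widehat H^*(H,-)$ is a monoidal
functor from $\cT(V,V^*)$ to graded free $R$-modules. Choose bases which
respect the decomposition of $V$.

The $G$-module $\Hom_H(\Omega^{\otimes a},\Omega^{\otimes b})$ is a second
Frobenius twist, so it is a quotient of a sum of tensor powers of $N^{(2)}$.
Therefore it is spanned by the maps obtained from $G$-intertwiners
\[ (N^{(2)})^{\otimes j}\otimes\Omega^{\otimes a}\to\Omega^{\otimes b} \]
by inserting basis vectors in the first factor. It maps onto $R^{a-b}$. So
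the entries of the morphisms of $\cT(V,V^*)$ span $R$, and the result follows
from Lemmas \ref{fg} and \ref{neg}.
\end{proof}

\begin{prop}
Let $\ell>h$ be a prime. Lusztig's quantum group at a primitive complex
$\ell$-th root of unity has a finite dimensional module whose category of
invariant tensors is not finitely generated.
\end{prop}
\begin{proof}
Repeat the preceding proof with $H$ the small quantum group. This is
unimodular and the square of its antipode is inner, so it is symmetric. Its
cohomology is the coordinate ring of the nilpotent cone \cite{GK}. Define
$\Omega$ using the quantum Steinberg module. Replace $N^{(2)}$ by the
pullback, under the quantum Frobenius map, of the sum of the fundamental
representations of the Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
In characteristic $p$, a connected reductive group which is not a torus has a
non-trivial semisimple quotient, and Proposition \ref{frob} applies.

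The converse is classical, and we include the argument. For a torus take a
basis of $V$ consisting of weight vectors. The category is generated by the
symmetries, the evaluations and coevaluations, the projections onto the basis
vectors, and one monomial for each element of a finite set which generates
the lattice of relations among the weights as a monoid.

In characteristic zero we may assume that $G\subset GL(V)$. By Hilbert's
theorem the algebra $B=k[GL(V)]^G$ is generated by a finite dimensional
$GL(V)$-submodule $N$. This is a summand of a sum of mixed tensor powers of
$V$. A $G$-invariant functional on a mixed tensor power $M$ is the composite
of a $GL(V)$-map $M\to B$ with evaluation at the identity. By complete
reducibility this map lifts to the tensor algebra of $N$. So the functional
is built from $GL(V)$-intertwiners and the finitely many components of the
evaluation $N\to k$. The $GL(V)$-intertwiners are generated by the
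symmetries, evaluations and coevaluations.
\end{proof}

\end{document}
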